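\documentclass[reqno,11pt]{amsart}

\usepackage[a4paper,left=23mm,right=23mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bbm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Shear bands via a sum of squares]{Formation of shear bands via a sum-of-squares identity}
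\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Olbermann and Sch\"onberger recently proved that, in a lattice model of shear transformation zones in the plane, successive energy minimization activates the zones along a growing line segment. We give a short proof of this theorem. In complex notation, the stress generated by a segment of zones is a finite sum of inverse squares. After an algebraic rearrangement of this sum, the triangle inequality and one telescoping estimate show that the stress is largest at the two tips.

The argument treats the square and the triangular lattice together and involves no infinite series. It applies to any arrangement of non-overlapping zones in horizontal rows of touching discs, and it removes the original restriction on the size of the plastic increments.
\end{abstract}

\maketitle

\section{Introduction}

Plastic flow in amorphous solids is commonly described in terms of local rearrangements known as shear transformation zones \cite{Arg79,FaL98}. Each rearrangement changes the stress in the surrounding material, and so influences where the next one occurs. A basic question is whether this elastic interaction suffices to concentrate the deformation in a thin band.

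Olbermann and Sch\"onberger \cite{OlS26} answered this question in a variational model with circular zones on a lattice, in which each step activates a zone that lowers the sum of energy and dissipation the most. Their main localization result, \cite[Theorem~4.1]{OlS26}, concerns an infinite body under the critical anti-plane shear. It states that the configurations reached after $k$ activations are exactly the horizontal rows of $k$ adjacent zones.

The difficulty is to show that the stress of such a row is largest at its tips, that is, at the two sites which prolong it. A site alongside the row has more activated zones nearby than a tip does, so one has to exploit cancellation between their contributions. The purpose of this paper is to show that a single algebraic identity captures enough of this cancellation.

\subsection*{Contributions of the paper}
We give a self-contained proof of \cite[Theorem~4.1]{OlS26}, see Theorem~\ref{th:band}. If the activated zones are placed at $1,\dots,k\in\CC$, then the stress they generate at another site $z$ is proportional to $\sum_{j=1}^k u_j^2$, where $u_j=1/(j-z)$. The proof rests on the identity
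\begin{equation}\label{eq:squares}
2\Bigl(1+\sum_{j=1}^k u_j^2\Bigr)=(1+u_1)^2+\sum_{j=1}^{k-1}(u_j-u_{j+1})^2+(1-u_k)^2 .
\end{equation}
On the right-hand side we can afford to take the modulus of every term (Lemma~\ref{le:key}). The only geometric information needed is that the zone at $z$ overlaps neither the row nor its tips. Thus one estimate covers all non-activated sites other than the tips, on both lattices.

The resulting statement is somewhat stronger than the original one. The sites need not form a lattice, and the assumption $\gamma\geq\gamma_0$, which bounds the plastic increment by the applied shear, is not needed. We also recover, with an explicit constant, the uniform stress gap that is used in \cite{OlS26} to pass to bounded domains (Remark~\ref{rem:gap}). The other results of \cite{OlS26}, on the continuous-time limit, the thickening of bands and the effect of boundaries, are not revisited here.

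\subsection*{Relation to literature}
The model is a simplified zero-temperature version of the one simulated by Homer and Schuh \cite{HoS09}, and the field of a single zone is the anti-plane case of Eshelby's inclusion solution \cite{Esh57}. Dasgupta, Hentschel and Procaccia \cite{DHP12} explained shear bands by minimizing the interaction energy of several inclusions over their arrangement. That is a simultaneous minimization, whereas here the zones are selected one at a time.

To our knowledge, the only earlier proof of the theorem is the one in \cite{OlS26}. We take from that paper the reduction to a maximization of the stress and the induction on the length of the row; the complex form of the field of one zone is also noted there. What we replace is the comparison of the stresses, which makes up most of the proof. In \cite{OlS26}, the sites beyond the ends of the row and those alongside it are treated separately. For the latter, each lattice requires three estimates on the components of the stress. The upper bounds for the second component rely on two series, evaluated by means of the Mittag-Leffler expansion of the hyperbolic cotangent, and on a study of their partial sums \cite[Lemmas~A.1 and~A.2]{OlS26}. The components are then recombined by a convexity argument in $\gamma_0/\gamma\in(0,1]$ and a numerical comparison of the resulting constants. Lemma~\ref{le:key} takes the place of all these steps.

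The algebra behind \eqref{eq:squares} is classical. It is a finite form of the expansion
\[
\sum_{j=0}^\infty\frac1{(t+j)^2}=\frac1t+\frac1{2t^2}+\frac12\sum_{j=0}^\infty\frac1{(t+j)^2(t+j+1)^2},
\]
an instance of Kummer's method of accelerating a series by subtracting a telescoping one. See \cite{Gor94} for related estimates of this series for $t>0$. Our contribution is to write the boundary terms as squares as well, and to use the result to bound the modulus at complex points.

\subsection*{Outline}
Section~\ref{sec:setup} describes the model and computes the energy change caused by one activation. Section~\ref{sec:formation} contains the estimate for sums of inverse squares and the proof of the theorem.

\subsection*{Notation}
We identify $x\in\R^2$ with $x_1+ix_2\in\CC$. We write $B_r(x)$ for an open disc, $\mathbbm{1}_A$ for the indicator function of $A$, and $\N=\{1,2,\dots\}$. Finally, $H_k:=\sum_{j=1}^k j^{-2}$, so that $H_0=0$, $H_1=1$ and $5/4\leq H_k\leq 2$ for $k\geq2$.

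\section{Set-up in anti-plane shear}\label{sec:setup}

We recall the whole-space model of \cite[Sections~3 and~4]{OlS26}. Its parameters are the elastic modulus $\mu$, the yield strength $\sigma_c$, the size $\gamma_0$ of a plastic increment and the radius $\delta$ of a zone, all positive. The zones are centered at the \emph{sites} $y\in\delta\Lambda$, where $\Lambda\subset\R^2$ is a non-empty set with
\begin{equation}\label{eq:sites}
\Lambda+2e_1=\Lambda\qquad\text{and}\qquad |y-y'|\geq2\quad\text{for all distinct $y,y'\in\Lambda$}.
\end{equation}
This includes the two lattices of \cite{OlS26}, namely
\[
\Lambda_s=(2\Z)^2\qquad\text{and}\qquad\Lambda_t=\{(2m+n,\sqrt3\,n)\,|\,m,n\in\Z\}.
\]
The admissible plastic increments are
\[
\Ical:=\{0\}\cup\{q_{\nu,y}\,|\,\nu\in\Sph^1,\ y\in\delta\Lambda\}\qquad\text{with}\quad q_{\nu,y}:=\gamma_0\nu\mathbbm{1}_{B_\delta(y)}.
\]

The body is loaded by the displacement $g(x)=\gamma x_2$ at infinity, so its initial stress is $\sigma(0)\equiv\mu\gamma e_2$. The increment $q_{\nu,y}$ adds $\gamma_0v_\nu(\cdot-y)$ to the displacement, where
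\[
v_\nu(x):=\begin{cases}
\dfrac12\,\nu\cdot x&\text{if $|x|<\delta$},\\[2ex]
\dfrac{\delta^2}2\,\dfrac{\nu\cdot x}{|x|^2}&\text{if $|x|\geq\delta$}
\end{cases}
\]
is the decaying solution of $\Div E_\nu=0$ for the elastic strain $E_\nu:=\nabla v_\nu-\nu\mathbbm{1}_{B_\delta(0)}$. Indeed, $v_\nu$ is continuous, it is harmonic off the circle $|x|=\delta$, and the normal component of $E_\nu$ equals $-\nu\cdot x/(2\delta)$ on both sides of that circle. By superposition, the stress of a finite sum $p$ of increments is determined by
\begin{equation}\label{eq:update}
\sigma(p+q_{\nu,y})=\sigma(p)+\mu\gamma_0E_\nu(\cdot-y).
\end{equation}

The change in elastic energy plus dissipation caused by an increment is $\Fcal_p(0):=0$ and
\[
\Fcal_p(q_{\nu,y}):=-\int_{\R^2}\sigma(p)\cdot q_{\nu,y}\dd x+\frac{\mu\gamma_0^2}2\int_{\R^2}|E_\nu|^2\dd x+\sigma_c\int_{\R^2}|q_{\nu,y}|\dd x.
\]
Since $|E_\nu|$ equals $1/2$ inside $B_\delta(0)$ and $\delta^2/(2|x|^2)$ outside, the second integral is $\pi\delta^2/2$. Distinct zones are disjoint, so $\sigma(p)$ is bounded and harmonic in each zone, whether activated or not. The mean value property therefore gives
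\begin{equation}\label{eq:change}
\Fcal_p(q_{\nu,y})=\pi\delta^2\gamma_0\Bigl(\sigma_c+\frac{\mu\gamma_0}4-\sigma(p)(y)\cdot\nu\Bigr).
\end{equation}

We call $p$ \emph{stable} if $0\in\argmin_\Ical\Fcal_p$. The states reachable from $p=0$ are described by $\Acal_0(0)=\Bcal_0(0):=\{0\}$ and, for $k\in\N$,
\begin{equation}\label{eq:reachable}
\begin{split}
\Bcal_k(0)&:=\Bigl\{p+q\,\Big|\,p\in\Bcal_{k-1}(0),\ q\in\argmin_\Ical\Fcal_p,\ q\neq0\Bigr\},\\
\Acal_k(0)&:=\Bcal_k(0)\cup\{p\in\Acal_{k-1}(0)\,|\,\text{$p$ is stable}\}.
\end{split}
\end{equation}

\section{Formation of shear bands in the plane}\label{sec:formation}

\subsection{Sums of inverse squares}
For $k\in\N$ and $z\in\CC\setminus\{1,\dots,k\}$, let
\[
S_k(z):=\sum_{j=1}^k\frac1{(z-j)^2}.
\]
At the tips we have $S_k(0)=S_k(k+1)=H_k$. The following lemma compares this with the value at other points.

\begin{lemma}\label{le:key}
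Let $k\in\N$ and $z\in\CC$ satisfy $|z-j|\geq1$ for $j=0,\dots,k+1$. Then
\[
|1+S_k(z)|<1+H_k.
\]
\end{lemma}

\begin{proof}
Set $u_j:=1/(j-z)$ and $r_j:=|j-z|^2\geq1$ for $j=0,\dots,k+1$. If $k=1$, then $|1+u_1^2|\leq2$, and equality would force $u_1^2=1$, that is, $z\in\{0,2\}$, which is excluded. So let $k\geq2$. It suffices to prove that $|1+S_k(z)|<9/4$.

\medskip

\textit{Step 1: Completing the squares.} Since $u_ju_{j+1}=u_j-u_{j+1}$, the mixed terms on the right-hand side of \eqref{eq:squares} add up to
\[
2u_1-2\sum_{j=1}^{k-1}(u_j-u_{j+1})-2u_k=0.
\]
This proves \eqref{eq:squares}. Using also $1+u_1=u_1/u_2$ and $1-u_k=u_k/u_{k-1}$, we obtain from the triangle inequality that
\begin{equation}\label{eq:Q}
2\,|1+S_k(z)|\leq Q:=\frac{r_2}{r_1}+\sum_{j=1}^{k-1}\frac1{r_jr_{j+1}}+\frac{r_{k-1}}{r_k}.
\end{equation}

\medskip

\textit{Step 2: $Q<9/2$.} The squared distances satisfy
\begin{equation}\label{eq:second}
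r_{j-1}+r_{j+1}=2r_j+2.
\end{equation}
Let $r_m$ be the smallest of $r_1,\dots,r_k$. Replacing $z$ by $k+1-z$ reverses the sequence $(r_j)$ and preserves $Q$, so we may assume that $m<k$. Then $r_{m+1}\geq r_m$, and \eqref{eq:second} gives $r_{j+1}-r_j\geq2$ for $j>m$. Hence
\begin{equation}\label{eq:tail}
\sum_{j=m}^{k-1}\frac1{r_jr_{j+1}}+\frac{r_{k-1}}{r_k}
\leq\frac1{r_{m+1}}+\frac12\sum_{j=m+1}^{k-1}\Bigl(\frac1{r_j}-\frac1{r_{j+1}}\Bigr)+1
<1+\frac3{2r_{m+1}}.
\end{equation}

If $m>1$, the same estimate for the reversed sequence bounds the remaining terms of $Q$ by $1+3/(2r_{m-1})$. By \eqref{eq:second}, one of $r_{m-1},r_{m+1}$ is at least $2$, and so
\[
Q<2+\frac32+\frac34<\frac92.
\]

If $m=1$, the only remaining term is $\rho:=r_2/r_1$. We have $1\leq\rho\leq3$, because $r_2=2r_1+2-r_0\leq3r_1$. Since $r_2\geq\rho$, it follows that
\[
Q<\rho+1+\frac3{2\rho}=\frac92-\frac{(3-\rho)(2\rho-1)}{2\rho}\leq\frac92.\qedhere
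\]
\end{proof}

\subsection{Growth of the band}
We can now prove the main result. For $\Lambda\in\{\Lambda_s,\Lambda_t\}$ and under the additional assumption $\gamma\geq\gamma_0$, it is \cite[Theorem~4.1]{OlS26}.

\begin{theorem}\label{th:band}
Let $\Lambda$ satisfy \eqref{eq:sites}, and let $g(x)=\gamma x_2$ with
\[
\gamma=\frac{\sigma_c}\mu+\frac{\gamma_0}4.
\]
Then, for every $k\in\N$,
\[
\Acal_k(0)=\{0\}\cup\Biggl\{\gamma_0\sum_{j=0}^{k-1}e_2\mathbbm{1}_{B_\delta(x_0+2j\delta e_1)}\ \Bigg|\ x_0\in\delta\Lambda\Biggr\}.
\]
\end{theorem}

\begin{proof}
We call the non-zero elements of the right-hand side \emph{bands of length $k$}. By the choice of $\gamma$, formula \eqref{eq:change} becomes
\begin{equation}\label{eq:critical}
\Fcal_p(q_{\nu,y})=\pi\delta^2\gamma_0\bigl(\mu\gamma-\sigma(p)(y)\cdot\nu\bigr).
\end{equation}
As $\sigma(0)\equiv\mu\gamma e_2$, the minimizers of $\Fcal_0$ are $0$ and all $q_{e_2,y}$ with $y\in\delta\Lambda$. Thus $0$ is stable, and $\Bcal_1(0)$ consists of the bands of length $1$.

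Now let $p$ be the band of length $k$ starting at $x_0$, and write the sites as $y=x_0+2\delta(z-1)$ with $z\in\CC$. In this coordinate the activated sites are $1,\dots,k$. By \eqref{eq:sites}, every integer is a site and distinct sites have distance at least $1$.

For $|x|>\delta$ we have $v_{e_2}(x)=\im(-\delta^2/(2x))$, and hence $\partial_2v_{e_2}+i\partial_1v_{e_2}=\delta^2/(2x^2)$. Moreover, $E_{e_2}(0)=-e_2/2$. By \eqref{eq:update}, the rescaled stress at a site is therefore
\[
\tau(z):=\frac8{\mu\gamma_0}\bigl(\sigma_2(p)+i\sigma_1(p)\bigr)(y)=
\begin{cases}
a-4+H_{z-1}+H_{k-z}&\text{if $z\in\{1,\dots,k\}$},\\
a+S_k(z)&\text{otherwise},
\end{cases}
\]
where $a:=8\gamma/\gamma_0\geq2$. At the tips, $\tau(0)=\tau(k+1)=a+H_k$. At an activated site, $\tau(z)\in[a-4,a]$, so that $|\tau(z)|\leq a$. Every other site satisfies the assumption of Lemma~\ref{le:key}, which yields
\[
|\tau(z)|\leq a-1+|1+S_k(z)|<a+H_k.
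\]

Thus $|\sigma(p)|$ attains its maximum over the sites exactly at the two tips, where $\sigma(p)=\mu(\gamma+\gamma_0H_k/8)e_2$. By \eqref{eq:critical}, the minimum of $\Fcal_p$ is negative and
\[
\argmin_\Ical\Fcal_p=\{q_{e_2,\,x_0-2\delta e_1},\ q_{e_2,\,x_0+2k\delta e_1}\}.
\]
In other words, no band is stable, and the successors of a band are its two extensions by one zone. Every band of length $k+1$ is such an extension. By induction in \eqref{eq:reachable}, the set $\Bcal_k(0)$ consists of all bands of length $k$, and $\Acal_k(0)=\{0\}\cup\Bcal_k(0)$.
\end{proof}

\begin{remark}[Uniform stress gap]\label{rem:gap}
The perturbation argument for bounded domains in \cite[Theorem~6.2]{OlS26} uses that the tips are favored by a margin independent of $k$, see \cite[Remark~4.2]{OlS26}. This also follows from the above, since under the assumptions of Lemma~\ref{le:key} we have in fact
\[
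|1+S_k(z)|\leq1+H_k-\frac19.
\]
For $k\geq3$, this holds because $|1+S_k(z)|<9/4$ and $H_k\geq5/4+1/9$. For $k=2$, we are in the case $m=1$, and \eqref{eq:Q} gives $2|1+S_2(z)|\leq\rho+2/\rho\leq11/3$. For $k=1$, the inequalities $r_0,r_2\geq1$ read $r_1\mp2\re(1-z)\geq0$, that is, $|2\re u_1|\leq1$. Hence
\[
|1+u_1^2|^2=(1-|u_1|^2)^2+(2\re u_1)^2\leq2.
\]
The comparison of the stresses in the proof of Theorem~\ref{th:band} used no property of $\gamma$ other than $a\geq2$. Consequently, for every $\gamma\geq\gamma_0/4$ and every band $p$, the value of $|\sigma(p)|$ at the tips exceeds its value at every other site by at least $\mu\gamma_0/72$.
\end{remark}

\end{document}
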